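# The homology of B∞ and the denominators in the Kontsevich–Tamarkin formality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamarkin constructed a morphism of operads $\mathrm{Ger}_\infty\to B_\infty$ in characteristic zero and deduced Kontsevich's formality theorem from it. We compute the integral homology of $B_\infty$ and conclude that this morphism is a quasi-isomorphism. We determine exactly over which rings such a morphism exists up to a given arity. We then construct a rational formality morphism with an explicit bound on all denominators, optimal up to an exponential factor. As a consequence, for $p\ge5$ every Poisson bracket on $\mathbb Z_p\langle x_1,\dots,x_d\rangle$ has a quantization that converges at $\hbar=p$.

## 1. Introduction

Complexes are homologically graded, and operads have no operations of arity zero. Let $\mathrm{Ger}$ be the Gerstenhaber operad over $\mathbb Z$. Let $\mathrm{Ger}_\infty$ be the cobar construction of its Koszul dual cooperad. It contains $\mathrm{Com}_\infty$ and a shifted copy of $\mathrm{Lie}_\infty$.

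A $B_\infty$-structure on a complex $W$ is a dg bialgebra structure on the tensor coalgebra $T^c(sW)$ which extends the differential of $sW$ and has the empty word as unit [GJ]. The operad $B_\infty$ acts on Hochschild cochains through its quotient $\mathrm{Br}$, the brace operad.

Call $q:\mathrm{Ger}_\infty\otimes R\to B_\infty\otimes R$ a *Tamarkin morphism* over a commutative ring $R$ if:

- **(T1)** its restriction to $\mathrm{Lie}_\infty$ is the standard strict Lie bracket of $B_\infty$;
- **(T2)** on homology in arity two, it sends the product to the product and the bracket to the bracket.

The main theorem of [Ta1] says that a Tamarkin morphism exists over every field of characteristic zero. It implies Kontsevich's formality theorem [K] for affine space.

### Previous results

*The operad $B_\infty$.* The quotient $\mathrm{Br}$ is quasi-isomorphic over $\mathbb Z$ to the chain operad of little discs [MS, BF], so $H(\mathrm{Br})=\mathrm{Ger}$ by [Co]. The homology of $B_\infty$ itself is left open in the introduction of [Ta1]. Batanin and Shoikhet [BS, §3] still record it as unknown in 2024.

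*Coefficients.* The little discs operad is formal over $\mathbb F_p$ in arities less than $p$, and not in arity $p$ [CH, BH].

*Formality morphisms.* In characteristic zero, the formality theorem has been extended to regular algebras as homotopy Gerstenhaber algebras [DTT] and to homotopy braces [W]. Formality morphisms given by graphs are classified in [D1]. Dolgushev [D2] constructs one with rational weights, without a bound on denominators. Banks, Panzer and Pym [BPP] express the real or complex weights of the known integral formulas as integer combinations of normalized multiple zeta values. Alekseev, Podkopaeva and Ševera [APS] bound the denominators of a rational Drinfeld associator. As noted in [BPP], an associator determines only a homotopy class of formality morphisms, so this does not by itself bound any weights.

### New results

**Theorem A.** *Over $\mathbb Z$, the projection $B_\infty\to\mathrm{Br}$ is a quasi-isomorphism, so $H(B_\infty)\cong\mathrm{Ger}$. Each $B_\infty(n)$ is a bounded complex of finitely generated free $\mathbb Z[S_n]$-modules. Every Tamarkin morphism over a field of characteristic zero is a quasi-isomorphism.*

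**Theorem B.** *There is a Tamarkin morphism over $\mathbb Q$ whose arity $n$ part is defined over $\mathbb Z[1/n!]$ for every $n$. Over a commutative ring $R$, a Tamarkin morphism between the truncations to arities $\le N$ exists if and only if $N!$ is invertible in $R$.*

A *graph of type $(n,m)$* has $n$ labelled aerial vertices, $m$ labelled ground vertices, and a set of directed edges $u\to v$ with $u$ aerial and $v\ne u$. An ordering of the edges fixes signs. Let $\operatorname{Aut}\Gamma$ be the group of permutations of the aerial vertices that preserve $\Gamma$.

Let $A$ be a commutative ring with commuting derivations $\partial_1,\dots,\partial_d$. Let $V=A[\xi_1,\dots,\xi_d]$, with $\xi_a$ odd, be its algebra of polyvector fields. Kontsevich's operator $\mathcal U_\Gamma:V^{\otimes n}\otimes A^{\otimes m}\to A$ applies $\sum_a(\partial/\partial\xi_a)^{(u)}\partial_a^{(v)}$ for each edge $u\to v$, multiplies the results, and sets $\xi=0$. It involves no denominators.

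Following [APS], put $D(0)=1$ and, for $e\ge1$,
$$b_p(e)=\Big\lfloor \frac{pe}{(p-1)^2}-\frac1{p-1}\Big\rfloor,\qquad D(e)=\prod_{p\le e+1}p^{\,b_p(e)} .$$

**Theorem C.** *There are rational weights $W_\Gamma$, indexed by the graphs of type $(n,m)$, $n\geq1$, with $e=2n+m-2$ edges, such that*
$$\frac{W_\Gamma}{|\operatorname{Aut}\Gamma|}\in\frac1{D(e)}\,\mathbb Z$$
*and the following holds. For every $\mathbb Q$-algebra $A$ as above, the maps $F_n=\sum_\Gamma W_\Gamma\,\mathcal U_\Gamma$ form an $L_\infty$-morphism from polyvector fields to Hochschild cochains, and $F_1$ is the Hochschild–Kostant–Rosenberg (HKR) map.*

For polynomial algebras this is a quasi-isomorphism, so Theorem C contains the formality theorem. The HKR map forces the weight $\pm1/e!$ on one graph with $e$ edges. By Mertens' estimate, $\log D(e)\le e\log e+O(e)$, so $D(e)\le c^e\,e!$ for a constant $c$. The bound is therefore optimal up to an exponential factor.

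A *graph star product* is a formula $f\star g=fg+\sum_{n\ge1}\hbar^nP_n(f,g)$ in which $P_n$ is a rational combination of the operators $\mathcal U_\Gamma(\pi,\dots,\pi;f,g)$ of type $(n,2)$. We require that $P_1=\frac12\{\,,\}$, and that $\star$ be associative with unit $1$ for every Poisson bivector $\pi$.

**Theorem D.**

1. *There is a graph star product in which the denominators of the coefficients of $P_n$ divide $\prod_{p\le n+1}p^{\,b_p(2n)}$.*
2. *This set of primes is optimal: in every graph star product, $p$ occurs in a denominator of $P_{p-1}$.*
3. *Let $A=\mathbb Z_p\langle x_1,\dots,x_d\rangle$ be the $p$-adic completion of the polynomial ring, with any Poisson bivector. If $h\in\mathbb Z_p$ and $v_p(h)>2p/(p-1)^2$, the product in (1) converges at $\hbar=h$ to an associative unital product on $A$. For $p\ge5$ one may take $h=p$, and then*
$$f\star g\equiv fg+\tfrac p2\{f,g\}\pmod{p^2}.$$

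I do not claim that the radius of convergence in (3) is optimal.

The proof of Theorem A builds on the structure theory of Loday and Ronco [LR] and its differential version [GRT]. The other proofs combine the associator of [APS] with Tamarkin's map from braids to a bar complex [Ta2] (see also [SW]). The additional idea is to tensor with chains on configuration spaces. The symmetric groups act freely on these, so obstructions can be removed without averaging.

## 2. Proof of Theorem A

Let $\mathcal B$ be the shift of $B_\infty$ whose algebras are complexes $Y$ with a dg bialgebra structure $(*,\delta)$ on $T^cY$. Let $M$ be the free abelian group on $x_1,\dots,x_n$, in degree $0$ and weight $1$. Then $\mathcal B(n)$ is the multilinear part of the free $\mathcal B$-algebra on $M$.

### Step 1: double algebras

A *double algebra* is a complex $(\mathbb Z1\oplus\bar H,\delta)$ with two associative products $*$ and $\cdot$. Both have unit $1$ and preserve the subcomplex $\bar H$, and $\delta$ is a derivation of $*$. No relation is imposed between $\delta$ and $\cdot$. If $Y$ is a $\mathcal B$-algebra, then $T^cY$ is a double algebra with $\cdot$ given by concatenation.

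We make the tensor product of two double algebras a double algebra. The operations $*$ and $\delta$ are the usual ones. The product $(a\otimes b)\cdot(a'\otimes b')$ is zero if $b$ and $a'$ both lie in the augmentation ideals. It is $a\cdot a'\otimes b\cdot b'$ if $b=1$ or $a'=1$. This product is associative, and so is the tensor product construction. Deconcatenation $T^cY\to T^cY\otimes T^cY$ is a morphism of double algebras.

The free double algebra $H$ on $M$ is described as follows. Define graded groups, recursively in the weight, by
$$S=T^{\ge2}(M\oplus C\oplus C'),\qquad C=T^{\ge2}(M\oplus S\oplus C'),\qquad C'=s^{-1}C .$$
Put $H=\mathbb Z\oplus M\oplus S\oplus C\oplus C'$. The two identifications
$$H=T(M\oplus C\oplus C'),\qquad H=T(M\oplus S\oplus C')$$
define $*$ and $\cdot$, respectively. Let $\delta$ be the $*$-derivation that kills $M$ and $C'$ and is the desuspension $C\to C'$.

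A map from $M$ to the cycles in the augmentation ideal of a double algebra extends uniquely to $H$, by induction on weight. One uses $*$ on $S$, the product $\cdot$ on $C$, and $\delta$ on $C'$. So $H$ is free.

The complex $C\oplus C'$ is contractible. Therefore
$$T(M)\hookrightarrow (H,*,\delta)\quad\text{is a homotopy equivalence in every multiweight.}\tag{1}$$

### Step 2: $H=T^cP$, with $P$ the free $\mathcal B$-algebra

Let $\Delta:H\to H\otimes H$ be the morphism of double algebras making $M$ primitive. By freeness it is coassociative and counital. Write $\bar\Delta x=x'\otimes x''$ for the reduced coproduct. For $x,y\in\bar H$,
$$\bar\Delta(x\cdot y)=x\otimes y+x'\otimes x''\cdot y+x\cdot y'\otimes y''.\tag{2}$$
As in [LR], define $\kappa:\bar H\to\bar H$ recursively by $x=\kappa(x)+x'\cdot\kappa(x'')$. Equation (2) and induction on weight give
$$\kappa(x\cdot y)=-x'\cdot\kappa(x''\cdot y)=0,$$
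$$\bar\Delta\kappa(x)=x'\otimes x''-x'\otimes\kappa(x'')-x'\otimes x''\cdot\kappa(x''')=0 .$$
So $\kappa$ is a projection onto the space $P$ of primitives, and it kills $\bar H\cdot\bar H$.

By (2), multiplication by $\cdot$ is a coalgebra map $T^cP\to H$. Its inverse on $\bar H$ is $\sum_k\kappa^{\otimes k}\bar\Delta^{(k)}$, where $\bar\Delta^{(k)}$ is the iterated reduced coproduct with $k$ outputs. Thus $H=T^cP$, and $P$ is a $\mathcal B$-algebra.

Let $Y$ be a $\mathcal B$-algebra and $M\to Y$ a chain map. The induced morphism $H\to T^cY$ commutes with $\Delta$, by freeness. It therefore preserves primitives, and it preserves concatenation. Hence it equals $T^c(g)$ for a $\mathcal B$-morphism $g:P\to Y$. Freeness of $H$ also gives uniqueness of $g$. So $P$ is the free $\mathcal B$-algebra on $M$.

As a graded group, $P\cong\bar H/C=M\oplus S\oplus C'$. Its multilinear part has a finite basis of formal expressions, which $S_n$ permutes freely. This proves the second assertion of Theorem A.

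### Step 3: the cobar construction

Consider the chain maps
$$s^{-1}P\longrightarrow\Omega(T^cP)=\Omega H\longleftarrow\Omega\,T(M),$$
where $T(M)$ has the unshuffle coproduct. All filtrations below are finite in each multiweight.

The right map is a quasi-isomorphism, by (1) and the filtration by cobar length. For the left map, filter by the number $r$ of letters from $P$. Up to a shift, the $r$th graded piece is $P^{\otimes r}\otimes(\mathbb Z\xrightarrow{\cong}\mathbb Z)^{\otimes(r-1)}$, which is contractible for $r\ge2$. So the left map is also a quasi-isomorphism.

For each nonempty $I\subset\{1,\dots,n\}$, choose a basis of Lie monomials for the multilinear Lie elements in the $x_i$, $i\in I$. By Poincaré–Birkhoff–Witt over $\mathbb Z$, the products $\ell_1*\dots*\ell_r$ of such monomials with disjoint supports, ordered by their least indices, form a basis of the square-free part of $T(M)$. The coproduct unshuffles the factors.

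Hence the multilinear part of $\Omega T(M)$ is a direct sum of subcomplexes, indexed by the sets $\{\ell_1,\dots,\ell_r\}$ whose supports partition $\{1,\dots,n\}$. Each summand has a basis of ordered partitions of $\{1,\dots,r\}$, and its differential splits a block. Up to a shift, this is the cellular chain complex of a permutohedron. Its homology is $\mathbb Z$, generated by the vertex $[\ell_1]\cdots[\ell_r]$.

Let $m_2:P\otimes P\to P$ be the binary component of $\delta$. For cycles $a,b\in P$, the cobar differential of $[a\cdot b]$ is $\pm[m_2(a,b)]\pm[a][b]$. Also, the $*$-commutator of primitives is the Lie bracket of $\mathcal B$. It follows that $H(B_\infty(n))$ has a basis consisting of the iterated $m_2$-products of the Lie monomials $\ell_1,\dots,\ell_r$.

The projection to $\mathrm{Br}$ preserves the product and the bracket. It therefore sends this basis to the standard basis of $H(\mathrm{Br}(n))=\mathrm{Ger}(n)$, and it is a quasi-isomorphism.

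Finally, $H(\mathrm{Ger}_\infty)=\mathrm{Ger}$ in characteristic zero [GJ], and this operad is generated in arity two. So (T2) forces a Tamarkin morphism to be a quasi-isomorphism. ∎

## 3. A lifting lemma over ℤ

Let $\mathcal C$ be a coloured cooperad with zero differential. A *type* is a list of input colours together with an output colour. Assume that types have a *size*, additive under composition. The size is a positive integer except on the identity types, where $\mathcal C$ is $\mathbb Z$. A non-identity type is *indecomposable* if it is not a composite of two non-identity types.

Morphisms $\Omega\mathcal C\to Q$ correspond to equivariant maps $\alpha:\bar{\mathcal C}\to Q$ of degree $-1$ with $\partial\alpha+\alpha\diamond\alpha=0$. Here $\diamond$ is the convolution product.

**Lemma 1.** *Let $f:Q'\to Q$ be a morphism of dg operads satisfying the following condition in every non-identity type $\tau$.*

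> **(H)** *Suppose $o:\mathcal C(\tau)\to Q'(\tau)$ and $a:\mathcal C(\tau)\to Q(\tau)$ are equivariant, of degrees $-2$ and $-1$, with $\partial o=0$ and $\partial a=fo$. Then there are equivariant $b,\zeta$ with $\partial b=o$ and $a-fb=\partial\zeta$.*

*Then for every $\alpha:\Omega\mathcal C\to Q$ there is $\beta:\Omega\mathcal C\to Q'$ such that $f\beta-\alpha$ is a boundary in every indecomposable type.*

Condition (H) holds whenever $f$ induces a quasi-isomorphism on the complexes of equivariant maps out of $\mathcal C(\tau)$.

*Proof.* We use the gauge action, as in [DSV], and first note that it needs no denominators. Since there are no nullary operations, $\mathcal C\circ Q$ is a direct sum over set partitions. It is a cofree left $\mathcal C$-comodule and a free right $Q$-module. Twisting morphisms $\alpha$ correspond to differentials compatible with both structures.

An equivariant map $\zeta:\bar{\mathcal C}\to Q$ of degree $0$ determines a unipotent automorphism of $\mathcal C\circ Q$ with components $1+\zeta$. Conjugating the differential by it gives a twisting morphism $\alpha'$ with
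$$\alpha'\circledcirc(1+\zeta)=\alpha+\zeta\diamond\alpha-\partial\zeta ,$$
where $\circledcirc$ is defined by the full decomposition $\mathcal C\to\mathcal C\circ\mathcal C$. If $\zeta$ is supported in size $r$, then $\alpha'=\alpha$ in sizes less than $r$, and $\alpha'=\alpha-\partial\zeta$ in size $r$.

Suppose $\beta$ has been defined in sizes less than $r$, where it is twisting and satisfies $f\beta=\alpha$. In size $r$, the map $o=-\beta\diamond\beta$ is already defined. It is a cycle, and $fo=\partial\alpha$. Apply (H) with $a=\alpha$, put $\beta=b$ in size $r$, and replace $\alpha$ by $\alpha'$. This completes the induction step.

The process stabilizes in each size. In an indecomposable type, $\alpha$ changes only by a boundary. ∎

## 4. Configuration spaces and bar complexes

### 4.1. The spaces

Let $X(n)=\overline C_n$ for $n\ge2$, and $X(n,m)=\overline C_{n,m}$ for $2n+m\ge2$. These are Kontsevich's compactified configuration spaces [K, §5], of dimensions $2n-3$ and $2n+m-2$. With identities added, they form a two-coloured operad. We call the types $(n)$ *closed* and the types $(n,m)$ *open*. Their sizes are $2n-2$ and $2n+m-1$.

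The symmetric groups act freely on these spaces. As an operad in sets, $X$ is freely generated by the interiors. Its closed part is weakly equivalent to the little discs operad [Sa].

Let $E$ be the operad of normalized singular chains of $X$ over $\mathbb Z$, and let $\varepsilon:E\to\mathbb Z$ be the augmentation. The Alexander–Whitney diagonal $E\to E\otimes E$ is a morphism of operads, because the shuffle map is a morphism of coalgebras.

### 4.2. Lie rings

For a type $\tau$, let $\mathfrak a(\tau)$ be the abelian Lie ring with basis $e_{uv}$, where $u$ is an aerial input and $v\neq u$ is any input. In a closed type all inputs are aerial. Inserting a set of inputs $J$ at $i$ sends $e_{ui}$ to $\sum_{v\in J}e_{uv}$ and $e_{iv}$ to $\sum_{u\in J}e_{uv}$. This makes $\mathfrak a$ an operad. Its exterior algebra $\Lambda\mathfrak a$ is the two-coloured operad of graphs, which acts on $(V,A)$ [D1].

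Let $\mathfrak t_n$ be the Lie ring with generators $t_{uv}=t_{vu}$ and relations $[t_{uv},t_{uw}+t_{vw}]=0=[t_{uv},t_{wz}]$ for distinct indices. Put $\mathfrak g(n)=\mathfrak t_n$ and $\mathfrak g(n,m)=\mathfrak a(n,m)$. The usual compositions of the $\mathfrak t_n$, together with
$$t_{uv}\mapsto e_{uv}+e_{vu},$$
make $\mathfrak g$ an operad in Lie rings with a morphism $\mathfrak g\to\mathfrak a$. Give all generators weight $1$.

Let $\mathrm{Bar}=\bigoplus_w\mathrm{Bar}_w$ be the normalized bar complex of the enveloping algebra $U\mathfrak g$, graded by weight. It is a dg operad by the shuffle map. The complex $\mathrm{Bar}_w$ lies in degrees $\le w$. Let $K_w\subset\mathrm{Bar}_w$ be the group of cycles of degree $w$. Then $K$ is a suboperad, and $\mathfrak g\to\mathfrak a$ induces a morphism $K\to\Lambda\mathfrak a$.

**Lemma 2.** *The inclusion $K\subset\mathrm{Bar}$ is a quasi-isomorphism over $\mathbb Z$. In open types $K=\Lambda\mathfrak a$. In closed type $(n)$, the group $K(n)$ is free of rank $n!$ and lies in degrees $\le n-1$.*

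*Proof.* In open types this is the computation of $\mathrm{Tor}$ over a polynomial ring.

In closed types, use the standard decomposition $\mathfrak t_n=\mathfrak f\rtimes\mathfrak t_{n-1}$, where $\mathfrak f$ is the free Lie ring on $t_{1n},\dots,t_{n-1,n}$. It holds over $\mathbb Z$, since both sides have the same presentation. In particular, $\mathfrak t_n$ and $U\mathfrak t_n$ are free abelian groups.

The homology of $\mathfrak f$ is $\mathbb Z$ in degree and weight $0$, and $\mathbb Z^{n-1}$ in degree and weight $1$. The action of $\mathfrak t_{n-1}$ on it is trivial for weight reasons. By the Hochschild–Serre spectral sequence and induction, $H(\mathfrak t_n)$ is free, its degree equals its weight, and its Poincaré polynomial is $\prod_{j<n}(1+jt)$. ∎

### 4.3. The comparison map

The definition of $b_p$ and the bound $v_p(w!)\le(w-1)/(p-1)$ give
$$D(v)D(w)\mid D(v+w),\qquad 2^w\,w!\mid D(w).\tag{3}$$
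So $G=1+\prod_{w\ge1}D(w)^{-1}(U\mathfrak g)_w$ is an operad in groups. It contains $\exp(a/2)$ for every $a\in\mathfrak g$ of weight one. Likewise, $\mathcal D=\prod_wD(w)^{-1}\mathrm{Bar}_w$ is a dg operad.

We use two published results.

- There is a rational Drinfeld associator $\Phi$, with hexagon parameter $1$, whose weight $w$ part lies in $D(w)^{-1}\mathbb Z\langle x,y\rangle$ [APS, main theorem].
- The operad of parenthesized braids is generated by the braiding and the reassociation. Sending these to $\exp(t_{12}/2)$ and $\Phi(t_{12},t_{23})$ defines a morphism of operads [BN, F2].

**Lemma 3.** *There is a morphism of operads in groupoids $\rho:\Pi_1X\to G$ with two properties. In open types and in type $(2)$, its values have the form $\exp(a/2)$ with $a\in\mathfrak g$ of weight one. The positive loop in the circle $X(2)$ is sent to $\exp(t_{12})$.*

*Proof.* Let $O\subset X$ be the suboperad generated by a *vertical* pair of points in $X(2)$ and by the points of $X(1,0)$ and $X(0,2)$. It meets every component. We first define $\rho$ on the full subgroupoids with objects in $O$.

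In closed types these subgroupoids form the operad of parenthesized braids, and we use $\Phi$. The values lie in $G$ because the images of the generators do. After abelianization,
$$\rho(\lambda)=\exp\Big(\sum_{u<v}\frac{t_{uv}}{2\pi}\int_\lambda d\arg(z_v-z_u)\Big).\tag{4}$$
Indeed, both sides are operad morphisms, and they agree on the generators since $\Phi$ has trivial abelianization.

In open types, use Kontsevich's angles $\phi_{uv}=\arg\frac{z_v-z_u}{z_v-\bar z_u}$, which extend continuously to $X(n,m)$. They restrict to faces as follows [K, §6].

- If $u$ and $v$ lie in one cluster in the open half-plane, $\phi_{uv}=\arg(z_v-z_u)-\pi/2$.
- If both lie in one cluster on the real line, $\phi_{uv}$ is the angle of the inner configuration.
- If $u$ lies in a cluster on the real line and $v$ does not, $\phi_{uv}=0$.
- Otherwise, $\phi_{uv}$ is the angle of the outer configuration.

By induction, all the $\phi_{uv}$ lie in $\pi\mathbb Z$ on $O$. This is the reason for choosing a vertical pair. Define
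$$\rho(\lambda)=\exp\Big(\sum_{u,v}\frac{e_{uv}}{2\pi}\int_\lambda d\phi_{uv}\Big).$$
This has the required form. The four rules and (4) say exactly that $\rho$ respects compositions.

To extend $\rho$, choose one point in each orbit of interior points, and a path from it to $O$. Since $X$ is free as an operad in sets and the group actions are free, these choices extend to paths $\sigma_x$ for all $x\in X$, compatibly with permutations and compositions. For a path $\lambda:x\to y$, put $\rho(\lambda)=\rho(\sigma_y\lambda\sigma_x^{-1})$. ∎

Compose the map $\mathrm{Sing}\,X\to N\Pi_1X\to NG$ with $[g_1|\cdots|g_k]\mapsto[g_1-1|\cdots|g_k-1]$. By (3), we obtain a morphism of dg operads
$$\theta:E\longrightarrow\mathcal D .$$

## 5. Proof of Theorem B

In this section we use only closed types.

**Existence.** By Lemma 2, $H(\mathcal D(n))=\bigoplus_{w<n}D(w)^{-1}K_w(n)$. The map $\theta_*:\mathrm{Ger}=H(E)\to H(\mathcal D)$ sends the product to $[\,]$ and the bracket to $[t_{12}]$. Its image therefore lies in $K$.

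The composite $\mathrm{Ger}(n)\to K(n)\to\Lambda(\mathfrak t_n^{\rm ab})$ is the map on homology induced by the angle map $X(n)\to(S^1)^{\binom n2}$, as one checks on the operadic generators. It is split injective, because the angle classes generate $H^*(X(n);\mathbb Z)$ [Ar]. Both $\mathrm{Ger}(n)$ and $K(n)$ are free of rank $n!$. Hence $\theta_*:\mathrm{Ger}\to K$ is an isomorphism.

For a dg operad $Q$ over $\mathbb Z$, the collection $Q^{\rm loc}(n)=Q(n)\otimes\mathbb Z[1/n!]$ is again an operad. For $w<n$, the integer $D(w)$ is invertible in $\mathbb Z[1/n!]$. Together with [MS, BF] and Theorem A, this gives a zigzag of quasi-isomorphisms
$$\mathrm{Ger}^{\rm loc}\cong K^{\rm loc}\to\mathcal D^{\rm loc}\leftarrow E^{\rm loc}\simeq\mathrm{Br}^{\rm loc}\leftarrow B_\infty^{\rm loc}.$$

Move the canonical morphism $\mathrm{Ger}_\infty\to\mathrm{Ger}^{\rm loc}$ along this zigzag. Compose with the forward arrows, and apply Lemma 1 to the backward ones. Condition (H) holds because the arity $n$ generators of $\mathrm{Ger}_\infty$ become a projective $S_n$-module once $n!$ is inverted.

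We obtain $q:\mathrm{Ger}_\infty\to B_\infty^{\rm loc}$. It preserves the classes of the product and the bracket up to sign. After composing with a sign automorphism of $\mathrm{Ger}_\infty$, it satisfies (T2).

Condition (T1) now follows from degrees. A generator of $B_\infty$ of arity $k$ has degree $k-1$ or $k-2$, so $B_\infty(n)$ lies in degrees $0,\dots,n-1$. The generator of $\mathrm{Lie}_\infty(n)$ has degree $2n-3$, so it maps to zero for $n\ge3$. For $n=2$ it maps to the bracket itself, since $B_\infty(2)$ has no boundaries in degree $1$.

If $N!$ is invertible in $R$, base change gives the truncated morphism over $R$.

**Necessity.** This is the equivariant obstruction of [CH, BH]. Suppose a prime $p\le N$ is not invertible in $R$. Pass to a residue field $k$ of characteristic $p$.

The operad $\mathrm{Com}$ is Koszul over every ring [F1], so $\mathrm{Com}_\infty(p)\otimes k\simeq k$. By (T2) and Theorem A, a truncated Tamarkin morphism would make the equivariant composite
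$$\mathrm{Com}_\infty(p)\otimes k\to B_\infty(p)\otimes k\to H_0(B_\infty(p)\otimes k)=k$$
a quasi-isomorphism. Then $k$ would be a retract of a bounded complex of free modules in the derived category of $k[\mathbb Z/p]$. This is impossible, since $H^i(\mathbb Z/p;k)\ne0$ for all $i\geq 0$. ∎

## 6. Proof of Theorem C

### 6.1. Integral fundamental chains

Let $\mathrm{OC}$ be the operad of open-closed homotopy algebras [KS, D1]. It is freely generated by $S_n$-invariant elements $l_n$ of degree $2n-3$ and $r_{n,m}$ of degree $2n+m-2$. Its differential is the formula for the oriented boundary of $X(n)$ or $X^+(n,m)$ as a sum of facets. Here $X^+(n,m)$ is the component in which the ground points are in their standard order. We use the orientations of Kontsevich's proof [K, AMM]. The differential is quadratic, so $\mathrm{OC}$ is a cobar construction as in §3.

Consider an action of $\mathrm{OC}$ on $(V,A)$ in which $l_2$ is the Schouten bracket, $r_{0,2}$ is the product, and $l_n=r_{0,n}=0$ for $n\ge3$. Such an action is precisely an $L_\infty$-morphism from polyvector fields to Hochschild cochains, with components $r_{n,m}$ for $n\geq1$.

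**Lemma 4.** *There is a morphism $c:\mathrm{OC}\to E$ sending each generator to a relative fundamental cycle of the corresponding space.*

*Proof.* Use induction on size. Let $Y$ be $X(n)$ or $X^+(n,m)$. The image $z$ of the differential of the generator is already defined. It is an $S_n$-invariant cycle in $\partial Y$, with local degree $1$ at the interior points of every facet. So it is a fundamental cycle of $\partial Y$.

The action of $S_n$ is free and preserves orientation. Invariant chains on $Y$ are therefore identified with chains on the compact oriented manifold with boundary $Y/S_n$. On such a manifold, every fundamental cycle of the boundary bounds a relative fundamental cycle. Choose one for $z$. ∎

### 6.2. Keeping track of primes

This subsection supplies the extra precision needed for Theorem D(1).

Write $\mathrm{Bar}(\tau)=\bigoplus_\gamma\mathrm{Bar}_\gamma$. In a closed type, $\gamma$ is the weight $w$. In an open type, $\gamma$ is the multidegree in the $e_{uv}$, regarded as a directed multigraph with $w$ edges.

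For a set $J$ of aerial vertices, put
$$\operatorname{ex}(J)=\sum_{u\in J}\max(\operatorname{outdeg}u-1,\,0).$$
Write $\operatorname{ex}(\gamma)$ when $J$ is the set of all aerial vertices. Let $\gamma^\circ$ be the set of aerial vertices from which no directed path reaches a ground vertex. Define
$$N(\gamma)=\begin{cases}\max\{n,\ w-n+2\}&\text{in type }(n),\\ \max\{n,\ \operatorname{ex}(\gamma)+1,\ \operatorname{ex}(\gamma^\circ)+2\}&\text{in type }(n,m).\end{cases}$$
Call $\gamma$ *low* if its type is closed and $w<n-1$. Put $R_\gamma=0$ for low $\gamma$, and $R_\gamma=\mathbb Z[1/N(\gamma)!]$ otherwise. Let $\mathcal L=\prod_\gamma\mathrm{Bar}_\gamma\otimes R_\gamma$.

**Lemma 5.** *$\mathcal L$ is a suboperad of $\prod_\gamma\mathrm{Bar}_\gamma\otimes\mathbb Q$, and it contains the image of $\theta c$.*

*Proof.* Let $\gamma$ occur in the insertion of $\gamma_2$ into $\gamma_1$, where neither is low. We show that $\gamma$ is not low and that $N(\gamma)\ge N(\gamma_1),N(\gamma_2)$. In every case $n\ge n_1,n_2$.

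*Closed into closed.* The quantity $w-n+1$ is nonnegative and additive.

*Open into open.* Out-degrees are unchanged, and $\gamma^\circ\supset\gamma_1^\circ\cup\gamma_2^\circ$.

*Closed into open.* A vertex $i$ of out-degree $s$ is replaced by a set $J$ of $n_2$ vertices, of total out-degree $s+w_2$. Hence
$$\operatorname{ex}(J)\ge\max(s+w_2-n_2,\,0)\ge\max(s-1,\,0).$$
The preimage of $\gamma_1^\circ$ lies in $\gamma^\circ$, so $N(\gamma)\ge N(\gamma_1)$. If $s\ge1$, then $w_2-n_2+2\le\operatorname{ex}(J)+1$. If $s=0$, then $J\subset\gamma^\circ$ and $w_2-n_2+2\le\operatorname{ex}(J)+2$. So $N(\gamma)\ge N(\gamma_2)$.

For the second claim, a generator of degree $k$ maps to an integer combination of elements $[g_1-1|\cdots|g_k-1]$, with the $g_j$ in the image of $\rho$. The case $k=0$ is trivial. Otherwise, in total weight $w$, each factor contributes weight at most $w-k+1$.

- In an open type, only primes $\le\max(2,w-k+1)$ occur in denominators. Here $k=2n+m-2$, $n+m\ge2$, and $w\le\operatorname{ex}(\gamma)+n$. So $w-k+1\le\operatorname{ex}(\gamma)+1$.
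- In type $(2)$, we have $k=1$, and only primes $\le\max(2,w)$ occur.
- In type $(n)$ with $n\ge3$, only primes $\le w-k+2=w-2n+5\le w-n+2$ occur.

In closed types $w\ge k\ge n-1$, so no low component occurs. ∎

### 6.3. Passing from the bar complex to graphs

For $\gamma$ of type $\tau$ and weight $w$, put
$$E_\gamma=\{x\in D(w)^{-1}E(\tau):\ \varepsilon(x)\in R_\gamma\},$$
$$Q=\prod_\gamma\mathrm{Bar}_\gamma\otimes E_\gamma,\qquad Q'=\prod_\gamma K_\gamma\otimes E_\gamma .$$
By (3), $\prod_\gamma\mathrm{Bar}_\gamma\otimes D(w)^{-1}E$ is an operad. The preimage of $\mathcal L$ under $1\otimes\varepsilon$ is $Q$, so $Q$ is an operad. Each $K_\gamma$ is a direct summand of $\mathrm{Bar}_\gamma$ as an abelian group, so $Q'$ is a suboperad.

Compose $c$, the Alexander–Whitney diagonal, and $\theta\otimes1$. By Lemma 5 this gives a morphism
$$\alpha:\mathrm{OC}\to Q,\qquad(1\otimes\varepsilon)\alpha=\theta c .$$

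**Lemma 6.** *The inclusion $Q'\subset Q$ satisfies (H).*

*Proof.* Equivariant maps out of the generators are $S_n$-invariant elements. We can treat each $S_n$-orbit of indices $\gamma$ separately. The complex $E_\gamma$ depends only on the orbit.

Suppose $\gamma$ is not low. The complex $D(w)^{-1}E(\tau)$ consists of free $\mathbb Z[S_n]$-modules. Its quotient by $E_\gamma$ is a finite cyclic group in degree $0$, of order prime to $n!$ because $N(\gamma)\ge n$. A trivial module $\mathbb Z/j$ with $j$ prime to $n!$ is a summand of $(\mathbb Z/j)[S_n]$, so it has projective dimension at most $1$. Hence $E_\gamma$ is a nonnegatively graded complex of projective $\mathbb Z[S_n]$-modules.

Tensor it with the quasi-isomorphism of Lemma 2, summed over the orbit. The result is a quasi-isomorphism of bounded below complexes of projectives, hence an equivariant homotopy equivalence. This gives (H).

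Suppose $\gamma$ is low. Solve (H) in the same way with $D(w)^{-1}E(\tau)$ in place of $E_\gamma$. The solutions $b$ and $\zeta$ are elements of degrees $2n-3$ and $2n-2$, both greater than $w$. In degrees greater than $w$, this replacement changes neither complex. ∎

Lemma 1 now gives $\beta:\mathrm{OC}\to Q'$. Let $F$ be the composite
$$\mathrm{OC}\xrightarrow{\ \beta\ }Q'\xrightarrow{1\otimes\varepsilon}K\otimes\mathbb Q\longrightarrow\Lambda\mathfrak a\otimes\mathbb Q .$$

For $n\ge3$ we have $F(l_n)=0$, since $2n-3>n-1$ and $K(n)$ lies in degrees $\le n-1$. Also $F(r_{0,n})=0$ for $n\geq3$, since a graph without aerial vertices has no edges.

The types $(2)$, $(1,0)$ and $(0,2)$ are indecomposable, so in these types $(1\otimes\varepsilon)\beta$ is homologous to $\theta c$. Hence $F(l_2)=e_{12}+e_{21}$ is the Schouten bracket, $F(r_{0,2})$ is the product, and $F(r_{1,0})$ is the identity on functions. These agree with Kontsevich's components. Thus $F$ is an $L_\infty$-morphism. Define the weights by $F(r_{n,m})=\sum W_\Gamma\,\Gamma$.

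There is only one graph of type $(1,m)$ with $m$ edges. So $F_1$ is $\mu_m$ times the HKR map on $m$-vectors, for constants $\mu_m$ with $\mu_0=1$. On polynomial algebras, both $F_1$ and the HKR map preserve brackets in cohomology. Bracketing an $m$-vector with a function gives $\mu_{m-1}=\mu_m\mu_0$. Hence all $\mu_m=1$.

It remains to bound the weights. Put $e=2n+m-2$. Only the component of $\beta(r_{n,m})$ in $\Lambda^e\mathfrak a\otimes D(e)^{-1}E_0$ contributes to $F$, where $E_0$ is the group of $0$-chains. This component is an invariant element of a free $\mathbb Z[S_n]$-module, so it is a norm. Therefore
$$F(r_{n,m})=\sum_{\sigma\in S_n}\sigma y\qquad\text{for some }y\in D(e)^{-1}\Lambda^e\mathfrak a .$$
If an automorphism of $\Gamma$ permutes its edges oddly, then $W_\Gamma=0$. Otherwise, each contribution to $W_\Gamma$ is repeated $|\operatorname{Aut}\Gamma|$ times. The definition of $E_\gamma$ also gives $W_\Gamma\in R_\Gamma$, and $|\operatorname{Aut}\Gamma|$ is invertible in $R_\Gamma$. So
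$$\frac{W_\Gamma}{|\operatorname{Aut}\Gamma|}\in\frac1{D(e)}\mathbb Z\ \cap\ \mathbb Z\Big[\frac1{N(\Gamma)!}\Big].\tag{5}$$
This proves Theorem C. ∎

## 7. Proof of Theorem D

**(1)** As in [K], the morphism $F$ gives an associative product $f*g=fg+\sum\hbar^nT_n(f,g)$, where
$$T_n=\frac1{n!}F_n(\pi,\dots,\pi)=\sum_{[\Gamma]}\frac{W_\Gamma}{|\operatorname{Aut}\Gamma|}\,\mathcal U_\Gamma(\pi,\dots,\pi).$$
The sum runs over $S_n$-orbits of graphs of type $(n,2)$ in which every aerial vertex has out-degree $2$. Such a graph has $\operatorname{ex}(\Gamma)=n$, so $N(\Gamma)\le n+2$. If some edge ends at a ground vertex, then $\operatorname{ex}(\Gamma^\circ)\le n-1$, and so $N(\Gamma)\le n+1$.

Call a combination of graph operators of order $k$ in $\pi$ *admissible* if its coefficients lie in $D(2k)^{-1}\mathbb Z\cap\mathbb Z[1/(k+2)!]$. By (3) and the Leibniz rule, products and composites of admissible operators are admissible. By (5), $T_n$ is admissible. Moreover, $T_n(f,g)-T_n(1,1)fg$ involves only primes $\le n+1$, since the subtraction removes the graphs with no edge to the ground.

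We now normalize the unit. Solve $1*u=1$ for $u=1+\sum\hbar^nu_n$:
$$u_n=-T_n(1,1)-\sum_{0<k<n}T_k(1,u_{n-k}).$$
The $u_n$ are admissible, and $u_1=0$. Associativity and injectivity of $f\mapsto1*f$ show that $u$ is a left unit. A right unit exists in the same way, so $u$ is the unit. Put
$$f\star g=u^{-1}\big((uf)*(ug)\big),$$
where juxtaposition and the inverse refer to the commutative product. This is a graph star product.

Its coefficient $P_n$ equals $T_n(f,g)-T_n(1,1)fg$ plus products and composites of admissible operators of orders less than $n$. Its denominators therefore divide $D(2n)$ and involve only primes $\le n+1$.

**(2)** We use the standard link with the Campbell–Hausdorff series (compare [Ka]). Let $\mathfrak n$ be the free Lie ring on $x,y$ modulo brackets of length greater than $p$. Give $S(\mathfrak n)$ its linear Poisson structure, and let $\star$ be any graph star product.

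A graph contributes only if each aerial vertex has at most one incoming edge. A directed cycle then gives the trace of a product of adjoint operators, which vanishes by nilpotency. The remaining graphs are forests of iterated brackets of factors taken from the two arguments. Hence, for $a,b\in\mathfrak n\otimes\mathbb Q$,
$$a^k\star a=a^{k+1},\qquad a\star b-b\star a=\hbar[a,b].$$
So $\star$-exponentials of linear functions are ordinary exponentials, and they multiply by the Campbell–Hausdorff formula. The part linear in $y$ reads
$$e^{sx}\star y=e^{sx}\,\frac{\hbar s\operatorname{ad}_x}{1-e^{-\hbar s\operatorname{ad}_x}}\,y .$$
Thus $P_k(x^k,y)=\pm\mathsf B_k\operatorname{ad}_x^k y$, where $\mathsf B_k$ is the Bernoulli number.

By the von Staudt–Clausen theorem, $v_p(\mathsf B_{p-1})=-1$. The element $\operatorname{ad}_x^{p-1}y$ belongs to a $\mathbb Z$-basis of $\mathfrak n$. Every $\mathcal U_\Gamma$ preserves integral polynomials, so some coefficient of $P_{p-1}$ is not $p$-integral.

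**(3)** Every $\mathcal U_\Gamma(\pi,\dots,\pi)$ maps $A\times A$ to $A$. By (1), the values of $h^nP_n$ have valuation at least
$$n\,v_p(h)-b_p(2n)>n\Big(v_p(h)-\frac{2p}{(p-1)^2}\Big).$$
This is positive and tends to infinity. So the series converges uniformly on $A\times A$. The same bound lets us rearrange the double series in the associativity identity, which therefore holds at $\hbar=h$.

For $p\ge5$ we have $2p/(p-1)^2\le5/8$, so $h=p$ is allowed. For $n\ge3$, the valuation of $p^nP_n$ is an integer greater than $3n/8>1$. The operator $P_2$ is $p$-integral by (1). So all terms with $n\ge2$ vanish modulo $p^2$. ∎

## References

- [AMM] D. Arnal, D. Manchon, M. Masmoudi, *Choix des signes pour la formalité de M. Kontsevich*, Pacific J. Math. 203 (2002).
- [APS] A. Alekseev, M. Podkopaeva, P. Ševera, *On rational Drinfeld associators*, arXiv:1002.2331.
- [Ar] V. Arnold, *The cohomology ring of the colored braid group*, Mat. Zametki 5 (1969).
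- [BF] C. Berger, B. Fresse, *Combinatorial operad actions on cochains*, Math. Proc. Cambridge Philos. Soc. 137 (2004).
- [BH] P. Boavida de Brito, G. Horel, *On the formality of the little disks operad in positive characteristic*, arXiv:1903.09191.
- [BN] D. Bar-Natan, *On associators and the Grothendieck–Teichmüller group I*, Selecta Math. 4 (1998).
- [BPP] P. Banks, E. Panzer, B. Pym, *Multiple zeta values in deformation quantization*, Invent. Math. 222 (2020).
- [BS] M. Batanin, B. Shoikhet, *Twisted tensor product of dg categories and Kontsevich's Swiss Cheese conjecture*, arXiv:2412.03239.
- [CH] J. Cirici, G. Horel, *Étale cohomology, purity and formality with torsion coefficients*, J. Topol. 15 (2022).
- [Co] F. Cohen, *The homology of $\mathcal C_{n+1}$-spaces*, in Lecture Notes in Math. 533 (1976).
- [D1] V. Dolgushev, *Stable formality quasi-isomorphisms for Hochschild cochains*, arXiv:1109.6031.
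- [D2] V. Dolgushev, *A formality quasi-isomorphism for Hochschild cochains over rationals can be constructed recursively*, arXiv:1306.6733.
- [DSV] V. Dotsenko, S. Shadrin, B. Vallette, *Pre-Lie deformation theory*, Mosc. Math. J. 16 (2016).
- [DTT] V. Dolgushev, D. Tamarkin, B. Tsygan, *The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal*, arXiv:math/0605141.
- [F1] B. Fresse, *Koszul duality of operads and homology of partition posets*, Contemp. Math. 346 (2004).
- [F2] B. Fresse, *Homotopy of Operads and Grothendieck–Teichmüller Groups*, Part 1, AMS, 2017.
- [GJ] E. Getzler, J. D. S. Jones, *Operads, homotopy algebra and iterated integrals for double loop spaces*, arXiv:hep-th/9403055.
- [GRT] I. Gálvez-Carrillo, M. Ronco, A. Tonks, *On differential Hopf algebras and $B_\infty$ algebras*, arXiv:2409.06632.
- [K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003).
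- [Ka] V. Kathotia, *Kontsevich's universal formula for deformation quantization and the Campbell–Baker–Hausdorff formula, I*, arXiv:math/9811174.
- [KS] H. Kajiura, J. Stasheff, *Homotopy algebras inspired by classical open-closed string field theory*, Comm. Math. Phys. 263 (2006).
- [LR] J.-L. Loday, M. Ronco, *On the structure of cofree Hopf algebras*, arXiv:math/0405330.
- [MS] J. McClure, J. Smith, *A solution of Deligne's Hochschild cohomology conjecture*, Contemp. Math. 293 (2002).
- [Sa] P. Salvatore, *Configuration spaces with summable labels*, Progr. Math. 196 (2001).
- [SW] P. Ševera, T. Willwacher, *Equivalence of formalities of the little discs operad*, Duke Math. J. 160 (2011).
- [Ta1] D. Tamarkin, *Another proof of M. Kontsevich formality theorem*, arXiv:math/9803025.
- [Ta2] D. Tamarkin, *Formality of chain operad of little discs*, Lett. Math. Phys. 66 (2003).
- [W] T. Willwacher, *The homotopy braces formality morphism*, Duke Math. J. 165 (2016).
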